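\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,paralist}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{pf}[1][Proof]{\par\noindent\emph{#1.}\ }{\hfill$\Box$\par\medskip}

\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\EX}{\mathbf{E}}
\newcommand{\I}{\mathrm{I}}

\begin{document}

\title{Damage spreading in random Boolean networks, from a single flip to saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how a single bit flip spreads through a random Boolean network with fixed
wiring and fixed transfer functions, long after the network has stopped looking like a tree.
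For any distribution of transfer functions of bounded in-degree, we bound the error in the
known product formula for the expected Hamming distance. When the imbalance converges and the
network is not critical, the resulting time horizon has the best possible constant. For chaotic
networks with a stable imbalance, we prove a formula that holds from the first step until
after the damage has saturated. Earlier proofs rely on tree-like neighborhoods, and end while
the damaged fraction of the network is still vanishingly small.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a large system of interacting parts is whether a local error stays
local. Kauffman proposed \emph{Boolean networks} as a setting in which to ask this about gene
regulation~\cite{Kauffman69}, and they have become a standard model of the transition between
order and chaos.

The network has $n$ nodes with states in $\{-1,+1\}$. Every node $v$ picks $K$ inputs
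$v_1,\ldots,v_K$ uniformly at random, and a \emph{transfer function} $f_v$ from a distribution
$\cF$. These choices are made once and never changed. All nodes then update in parallel, by
$x_v(t+1)=f_v(x_{v_1}(t),\ldots,x_{v_K}(t))$.

To test stability, one flips a single bit of the initial state and follows the expected Hamming
distance $H_t$ between the two runs. Seshadhri, Smith, Vorobeychik, Mayo, and
Armstrong~\cite{Seshadhri14} expressed $H_t$, for arbitrary $\cF$, as a product $\Lambda_t$ of
biased influences. Their theorem is stated for $t\le(\log n)/K$, and its proof replaces the
ancestors of a node by a tree.

The tree assumption limits what can be seen. Ancestors begin to repeat once $K^t$ is about
$\sqrt n$. For uniformly random functions of three inputs, this happens at
$t\approx0.46\ln n$, when $H_t\approx n^{0.18}$. The product formula does not reach $n$ until
$t\approx2.47\ln n$. A tree argument therefore cannot tell whether a flip in a ``chaotic''
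network ever affects a positive fraction of the nodes.

Our results remove this limit. First, we bound $|H_t-\Lambda_t|$ for \emph{any} $\cF$. The range
of the bound is set by how fast perturbations actually grow, and not by $K^t$. If the imbalance
settles at a stable value, the product formula holds whenever
$n^{-1+\epsilon}\le\Lambda_t\le n^{1-\epsilon}$ and $t=O(\ln n)$. Second, when such a network
is chaotic, we follow the damage through saturation and prove that
\[
H_t=(1+o(1))\,n\,\EX\big[\Phi(W\Lambda_t/n)\big].
\]
The function $\Phi$ is computed from the Fourier spectrum of $\cF$, and $W$ is the limit of a
branching process.

The closest earlier work, besides~\cite{Seshadhri14}, is the following. For families invariant
under negation, Lynch~\cite{Lynch02} proved that the damage grows as a Poisson branching
process for $t<(\ln n)/(4\ln\bar K)$, where $\bar K$ is the mean in-degree. (He allows unbounded
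in-degrees, which we do not.) Seshadhri et al.~\cite{Seshadhri11} computed $H_t$ for balanced
families and $t\le(\ln n)/(4\ln K)$. Saturation is predicted by the annealed approximation of
Derrida and Pomeau~\cite{DP86}, which redraws the network at every step. Its justifications for
fixed networks~\cite{DW86,HN87,Mozeika11}, like the dynamical cavity method~\cite{Metz26},
concern times at which loops can be ignored. Long-time results are known for a contact process
that keeps the graph but refreshes the other randomness~\cite{CD11,MV13}. Limits of the form
$\Phi(W\,\cdot\,)$ are known for Markovian population models~\cite{CJK18}, which also receive
new randomness at every step. A Boolean network receives none after time $0$, and this is the
difficulty that our proofs address.

\section{Preliminaries}

We fix $K$, $\cF$ and $\rho\in[-1,1]$, and let $n\to\infty$. The inputs of a node may be sampled
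with or without replacement. In-degrees below $K$ are covered by functions that ignore some
arguments. Our notation follows~\cite{Seshadhri14} where possible.
\smallskip
\begin{asparaitem}
\item \textbf{Biased distributions:} $\cD_\delta$ is the distribution on $\{-1,+1\}$ with mean
$\delta$, or a product of copies of it. The initial state is $x(0)\sim\cD_\rho$.
\item \textbf{Damage:} The run $x'$ starts from $x(0)$ with the bit of one node $o$ flipped.
Node $v$ is \emph{damaged} at time $t$ if $x_v(t)\ne x'_v(t)$. The number of such nodes is
$D_t$, and $H_t=\EX[D_t]$, averaged over the network and $x(0)$.
\item \textbf{Imbalance:} Let $g(\delta)=\EX_{f\sim\cF,\,y\sim\cD_\delta}[f(y)]$. This is the
polynomial $\sum_r\sigma_r(\cF)\delta^r$ of~\cite{Seshadhri14}. The predicted imbalance is given
by $\delta_0=\rho$ and $\delta_{t+1}=g(\delta_t)$. The actual imbalance is
$m_t=\sum_vx_v(t)/n$.
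\item \textbf{Influence:} $\I(\delta)$ is the expected number of coordinates of
$y\sim\cD_\delta$ whose flip changes $f(y)$, for $f\sim\cF$. Differentiating $g$ one coordinate
at a time gives $|g'|\le\I\le K$. The product formula is
\[
\Lambda_t=\prod_{0\le h<t}\I(\delta_h).
\]
\item \textbf{Amplification factors:} Fix any $\kappa\in(0,1]$, and put
$a_h=\max\{\I(\delta_h),\kappa\}$ and $b_h=\max\{|g'(\delta_h)|,\kappa\}$. (The floor $\kappa$
only guards against vanishing factors.) Define
\begin{align*}
M_t&=\max_{0\le i\le j\le t}\ \prod_{i\le h<j}a_h,\\
R_t&=\max_{0\le i\le j\le s\le t}\ \prod_{i\le h<j}a_h\prod_{j\le h<s}b_h^2 .
\end{align*}
So $M_t$ measures the growth of damage, and $R_t\ge M_t\ge1$ also accounts for the growth of
fluctuations in the imbalance.
\item \textbf{Exponents:} If $\delta_t\to\delta^*$, we write $\I_*=\I(\delta^*)$,
$\lambda=\ln\I_*$ and $\mu=\ln|g'(\delta^*)|\in[-\infty,\lambda]$.
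\end{asparaitem}
\smallskip
Three more objects describe the chaotic case, where $\I_*>1$ and $|\delta^*|<1$.
\smallskip
\begin{asparaitem}
\item \textbf{The Derrida map:} Expand $f$ in the orthonormal basis
$\prod_{i\in S}\big((y_i-\delta^*)/\sqrt{1-\delta^{*2}}\big)$, $S\subseteq[K]$, for
$\cD_{\delta^*}$~\cite{OD14}. Let $w_r$ be the sum of the squared coefficients with $|S|=r$,
averaged over $\cF$. With $\bar d=(1-\delta^{*2})/2$, put
\[
\psi(d)=\frac12\sum_rw_r\big[1-(1-d/\bar d)^r\big],\qquad 0\le d\le\bar d.
\]
This is the annealed map of~\cite{DP86} in spectral form (compare~\cite{Kesseli05}). It has a
unique positive fixed point $d^*$.
\item \textbf{The profile:} $\Phi(y)=\lim_{j\to\infty}\psi^{j}(y/\I_*^{\,j})$, where $\psi^j$ is
the $j$th iterate. It is concave, with $\Phi(y)\sim y$ as $y\to0$ and $\Phi(\infty)=d^*$.
\item \textbf{The branching process:} $Z_0=1$, and each individual of generation $h$ has a
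Poisson number of children with mean $\I(\delta_h)$. The martingale $Z_t/\Lambda_t$ has a limit
$W$.
\end{asparaitem}

\section{Mathematical results}

We state the results here and prove them in the supplemental material. The first makes no
assumption on $\cF$ or on the orbit $\delta_t$, which may be periodic or itself chaotic.

\begin{theorem}\label{thm:linear}
Fix $C,\epsilon>0$. Uniformly over all $t\le C\ln n$ with $R_t\le n^{1-\epsilon}$,
\[
|H_t-\Lambda_t|\le n^{o(1)}\bigg(\sqrt{\frac{R_t}{n}}\,\prod_{h<t}a_h+\frac{M_t^2}{n}\bigg).
\]
\end{theorem}

When the imbalance converges, the condition becomes explicit.

\begin{corollary}\label{cor:window}
Suppose that $|\rho|<1$, $\delta_t\to\delta^*$ and $\I_*>0$. Then
$H_t=(1+O(n^{-\epsilon/3}))\Lambda_t$, uniformly over all $t\le C\ln n$ with
\[
t\cdot\max\{\lambda,\,-\lambda,\,2\mu\}\le(1-\epsilon)\ln n .
\]
\end{corollary}

Each of the three terms in the maximum is needed, with the constant shown. For $\lambda$ this
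follows from $H_t\le n$. Examples for the other two appear in the next section.

Our main theorem describes what happens when a chaotic network leaves this window.

\begin{theorem}\label{thm:sat}
Suppose that $|\rho|<1$, $\delta_t\to\delta^*$ and $|g'(\delta^*)|<1<\I_*$. There is a constant
$c>0$ such that, uniformly over $0\le t\le(1+c)(\ln n)/\lambda$,
\[
H_t=(1+o(1))\,n\,\EX\big[\Phi(W\Lambda_t/n)\big].
\]
Moreover, there are random variables $W_n$, converging in distribution to $W$, such that the
maximum over these $t$ of $|D_t/n-\Phi(W_n\Lambda_t/n)|$ tends to $0$ in probability.
\end{theorem}

A flip thus has two possible fates. With probability tending to $\Pr[W=0]$, the extinction
probability of $Z$, it dies out. Otherwise it reaches a positive fraction of the nodes at time
$(\ln n)/\lambda+O(1)$, and the damaged fraction rises to $d^*$. The shape of the rise is
deterministic, and chance only shifts it in time by $-(\ln W)/\lambda$. Since $\Phi(y)<y$ for
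$y>0$, we also obtain the exact range of the product formula for these networks:
$H_t\sim\Lambda_t$ \emph{if and only if} $\Lambda_t=o(n)$.

{\bf Method:} We give a few chosen nodes the value ``unknown'' and run the network in
three-valued logic. Three-valued runs have been used before to find frozen
nodes~\cite{Lynch02,Marcus26}. Here they let us evaluate a path of damage against a background
that is exactly independent of the path's own inputs, however many loops the network has. If
the unknown values stay rare up to some time, then a count of paths shows that they stay rare
for $\Omega(\ln n)$ further steps. Repeating this gives Theorem~\ref{thm:linear}.

Near saturation this is not enough, because redrawing one node changes a positive fraction of
the network. We therefore redraw the node \emph{conditionally on its own early history}. This
delays the resulting disturbance by $\Omega(\ln n)$ steps, which is long enough to carry the
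analysis past saturation.

{\bf Scope:} For critical networks ($\lambda=0$), Corollary~\ref{cor:window} reaches every
constant multiple of $\ln n$, and we do not claim that this is optimal. The constant $c$ in
Theorem~\ref{thm:sat} is explicit but small. We prove nothing about attractors.

\section{Applications}

{\bf Balanced families:} If $g(0)=0$ and $\rho=0$, then $\delta_t=0$ and
$\Lambda_t=\I(0)^t$, as in~\cite{Seshadhri11}. For Kauffman's uniformly random functions,
$g\equiv0$, $\I_*=K/2$ and $\psi(d)=[1-(1-d)^K]/2$, so Theorem~\ref{thm:sat} applies to every
$K\ge3$. Take $K=3$. A flip survives with limiting probability $q\approx0.58$, the positive root
of $q=1-e^{-3q/2}$. It then saturates around time $(\ln n)/\ln(3/2)$, at the fraction
$d^*=(3-\sqrt5)/2$. For the parities $\pm y_1\cdots y_K$ with a uniform sign and $K\ge2$, the
profile has the closed form $\Phi(y)=(1-e^{-2y})/2$.

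{\bf An unbalanced chaotic family:} Let $K=2$. Choose the XOR function $y_1y_2$ with probability
$2/3$, and the AND function $(1+y_1+y_2-y_1y_2)/2$ otherwise. Then
\[
g(\delta)=\frac{\delta^2}2+\frac\delta3+\frac16,\qquad \I(\delta)=\frac{5-\delta}3 .
\]
For every $|\rho|<1$ the imbalance tends to $\delta^*=1/3$, where $g'=2/3$ and $\I_*=14/9$. The
Derrida map is $\psi(d)=14d/9-3d^2/2$. By Theorem~\ref{thm:sat}, a surviving flip goes on to
damage a fraction $10/27$ of the nodes.

{\bf Monotone threshold functions:} If every function in $\cF$ is monotone, then $g'=\I$ and
$\mu=\lambda$. Consider the mixture from~\cite{Seshadhri14} of three-input majority, with
probability $p>2/3$, and three-input AND. Start it at the unstable fixed point
$\rho=3(1-p)/(1-3p)$, where $\lambda>0$. Corollary~\ref{cor:window} gives $H_t\sim\Lambda_t$ as
long as $\Lambda_t\le n^{1/2-\epsilon}$.

This cannot be improved. Each $x_v(t)$ is a monotone function of $x(0)$, so its influences are
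its level-one biased Fourier coefficients divided by $\sqrt{1-\rho^2}$. By Parseval and
Cauchy--Schwarz, they sum to at most $\sqrt{n/(1-\rho^2)}$. Averaging over the flipped node gives
$H_t\le\sqrt{n/(1-\rho^2)}$ for all $t$. So the term $2\mu$ is needed, and a positive Lyapunov
exponent alone does not make $H_t$ reach order $n$.

{\bf A quiescent family:} Let $K=1$. A node copies its input with probability $p\in(0,1)$, and
otherwise outputs a uniformly chosen constant. Then $\Lambda_t=p^t$, and
Corollary~\ref{cor:window} applies down to $p^t=n^{-1+\epsilon}$. With probability $p/n$ the
flipped node copies itself forever, so $H_t\ge p/n$ for all $t$. Hence the term $-\lambda$ is
needed too.

\begin{thebibliography}{99}
\bibitem{Kauffman69} S.~A. Kauffman, J. Theor. Biol. {\bf 22}, 437 (1969).
\bibitem{Seshadhri14} C.~Seshadhri, A.~M. Smith, Y.~Vorobeychik, J.~R. Mayo, and R.~C. Armstrong,
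\emph{Characterizing short-term stability for Boolean networks over any distribution of
transfer functions}, arXiv:1409.4360.
\bibitem{Lynch02} J.~F. Lynch, Physica D {\bf 172}, 49 (2002); arXiv:nlin/0110036.
\bibitem{Seshadhri11} C.~Seshadhri, Y.~Vorobeychik, J.~R. Mayo, R.~C. Armstrong, and
J.~R. Ruthruff, Phys. Rev. Lett. {\bf 107}, 108701 (2011); arXiv:1107.3792.
\bibitem{DP86} B.~Derrida and Y.~Pomeau, Europhys. Lett. {\bf 1}, 45 (1986).
\bibitem{DW86} B.~Derrida and G.~Weisbuch, J. Physique {\bf 47}, 1297 (1986).
\bibitem{HN87} H.~J. Hilhorst and M.~Nijmeijer, J. Physique {\bf 48}, 185 (1987).
\bibitem{Mozeika11} A.~Mozeika and D.~Saad, \emph{Dynamics of Boolean networks: an exact
solution}, arXiv:1101.3681.
\bibitem{Metz26} F.~L. Metz and I.~P\'erez Castillo, \emph{Dynamical cavity method for
continuous-time complex systems on sparse random graphs}, arXiv:2606.08689.
\bibitem{CD11} Shirshendu Chatterjee and R.~Durrett, Random Struct. Algorithms {\bf 39}, 228 (2011).
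\bibitem{MV13} T.~Mountford and D.~Valesin, Electron. Commun. Probab. {\bf 18}, no.~32 (2013).
\bibitem{CJK18} P.~Chigansky, P.~Jagers, and F.~C. Klebaner, \emph{Populations with interaction
and environmental dependence: from few, (almost) independent, members into deterministic
evolution of high densities}, arXiv:1806.03506.
\bibitem{OD14} R.~O'Donnell, \emph{Analysis of Boolean Functions} (Cambridge University Press, 2014).
\bibitem{Kesseli05} J.~Kesseli, P.~R\"am\"o, and O.~Yli-Harja, Physica D {\bf 206}, 49 (2005).
\bibitem{Marcus26} S.~Marcus, A.~M. Turner, G.~Bunin, and B.~Derrida, \emph{Fixed points of
Boolean networks with sparse connections}, arXiv:2603.01008.
\bibitem{EKY13} L.~Erd\H{o}s, A.~Knowles, and H.-T. Yau, Ann. Henri Poincar\'e {\bf 14}, 1837 (2013).
\bibitem{Chatterjee07} Sourav Chatterjee, Probab. Theory Relat. Fields {\bf 138}, 305 (2007).
\end{thebibliography}

\clearpage
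\onecolumngrid
\appendix

\centerline{\Large\bf Supplemental Material}
\bigskip

\section{Preliminaries and notation}

Each node has $K$ input \emph{slots}, and the node read by a slot is its \emph{source}. The
\emph{rule} $\omega_v$ of $v$ consists of $f_v$ and the $K$ sources. The \emph{data} of $v$ are
$\omega_v$ and $x_v(0)$. Different nodes have independent data. To \emph{pin} a slot is to
condition on its source.

The following facts hold whether sources are sampled with or without replacement. Each source
is uniform. Two given slots of a node have prescribed sources with probability at most $2/n^2$.
The $K$ sources of a node are within total variation distance $O(1/n)$ of independent uniform
nodes, and so are the other $K-1$ sources when one slot is pinned.

Permuting the arguments of each transfer function at random changes neither the law of the
dynamics nor $g$, $\I$, $\psi$. We therefore assume that $\cF$ is invariant under such
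permutations. Then flipping any given coordinate of $y\sim\cD_\delta$ changes $f(y)$ with
probability $\I(\delta)/K$.

Throughout, all times and the sizes of all sets called $U$ or $V$ are at most $L\ln n$. Every
statement is asserted for each constant $L$, uniformly over such times and such deterministic
sets, for large $n$. An event is \emph{negligible} if its probability is $O(n^{-B})$ for every
$B$. Following~\cite{EKY13}, we write $X\prec y$ if the event $X>n^\gamma y$ is negligible for
every $\gamma>0$. This notation absorbs powers of $\ln n$. By Markov's inequality, $X\prec y$
holds if $\EX[X^k]\le n^{o(1)}y^k$ for every even $k$. Conversely, if $X\prec y$, with
$0\le X\le n^{O(1)}$ and $y\ge n^{-O(1)}$, then $\EX[X]\le n^{o(1)}y$. We write $\|\cdot\|$ for
total variation distance.

A \emph{walk} is a sequence of nodes at consecutive times, together with a slot of each node but
the first. It is \emph{present} if the source of each of these slots is the preceding node.

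\section{Three-valued runs}

Extend each transfer function to $\{-1,+1,*\}^K$ as follows. If all ways of replacing the stars
of $\zeta$ by signs give the same output, then $f(\zeta)$ is that output. Otherwise
$f(\zeta)=*$. Turning more coordinates into stars either preserves the output or turns it into
a star.

\begin{definition}
For a set $U$ of nodes, the run $z^U$ has $z^U_u(h)=*$ for all $u\in U$ and all $h$. Each
$v\notin U$ starts at $x_v(0)$ and is updated by the extension of $f_v$.
\end{definition}

\begin{claim}\label{clm:mask}
(a) $z^U$ is determined by the data outside $U$.
(b) If the data inside $U$ are changed arbitrarily, the resulting Boolean run agrees with $z^U$
wherever $z^U$ is not a star.
(c) If $U\subseteq U'$, then $z^U$ agrees with $z^{U'}$ wherever $z^{U'}$ is not a star.
\end{claim}

\begin{pf}
Part (a) holds by definition. Parts (b) and (c) hold at time $0$, and pass from each time to the
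next by the monotonicity just noted.
\end{pf}

Let $N_s(U,\ell)$ be the set of endpoints of present walks that start in $U$ at some time
$j\ge\ell$, do not return to $U$, end at time $s\geq j$, and visit each node at a time when it is
a star of $z^U$. This set is determined by the data outside $U$. A star outside $U$ occurs only
at a positive time, and has a source that was a star one step earlier. So $N_s(U):=N_s(U,0)$ is
the set of all stars at time $s$.

Let $\theta_h(U)$ be the total variation distance between $\cD_{\delta_h}$ and the empirical
distribution of the $n$ values $z^U_v(h)$. By Claim~\ref{clm:mask}(b),
\begin{equation}\label{eq:theta}
|U|/n\le\theta_h(U)\le|N_h(U)|/n+|m_h-\delta_h|/2,
\qquad\theta_h(\emptyset)=|m_h-\delta_h|/2 .
\end{equation}

\begin{definition}
A time $\tau=\tau(n)$ is \emph{good} if there is a constant $\gamma>0$ such that
$\theta_h(U)\prec n^{-\gamma}$ for all $h<\tau$ and all $U$. We put $a^\tau_h=a_h$ for $h<\tau$,
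and $a^\tau_h=K$ for $h\ge\tau$.
\end{definition}

The time $0$ is good, since the condition is then empty.

{\bf Open nodes:} Suppose some slots of nodes in $U$ are pinned. Let $V\subseteq U$ be a set of
nodes that have exactly one pinned slot each, and assign a time $h(v)$ to every $v\in V$. Define
$\zeta_v\in\{-1,+1,*\}^K$ by placing a star in the pinned slot, and in each other slot the value
of its source in $z^U(h(v))$. Call $v$ \emph{open} if $f_v(\zeta_v)=*$. Call it \emph{clear} if,
in addition, $\zeta_v$ has only one star. The next claim takes the place of the tree
approximation.

\begin{claim}\label{clm:open}
Condition on the pinned slots.
(a) Given the data outside $U$, the pairs $(f_v,\zeta_v)$, $v\in V$, are independent. Each of
the events ``$v$ is open'' and ``$v$ is clear'' then has probability
$\I(\delta_{h(v)})/K+O(\theta_{h(v)}(U))$.
(b) If $\tau$ is good, then all nodes of $V$ are open with probability at most
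$2\prod_{v\in V}(a^\tau_{h(v)}/K)$.
\end{claim}

\begin{pf}
The data outside $U$ determine $z^U$ and are independent of the rules inside $U$. This gives
the independence. The unpinned coordinates of $\zeta_v$ are within distance
$K\theta_{h(v)}(U)+O(1/n)=O(\theta_{h(v)}(U))$ of independent samples from
$\cD_{\delta_{h(v)}}$. For such samples, both events say that flipping the pinned coordinate
changes $f_v$. This proves (a).

Pinning does not affect the law of $z^U$. So, outside a negligible event,
$\theta_h(U)\le n^{-\gamma/2}$ for all $h<\tau$. Use (a) when $h(v)<\tau$, and the bound $1$
otherwise. Since $a_h\ge\kappa$, the conditional probability is at most
$(1+O(n^{-\gamma/2}))^{|V|}\prod_v(a^\tau_{h(v)}/K)$. The product is at least
$(\kappa/K)^{|V|}\ge n^{-O(1)}$, so the factor $2$ also covers the negligible event.
\end{pf}

\begin{claim}\label{clm:count}
If $\tau$ is good and $\ell\le s$, then
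$\displaystyle|N_s(U,\ell)|\prec\max_{\ell\le j\le s}\prod_{j\le h<s}a^\tau_h$.
\end{claim}

\begin{pf}
Fix $k$. Take a $k$-tuple of members of $N_s(U,\ell)$, and for each one a walk as in the
definition. Treat the walks in turn. Follow the $i$th walk backward from time $s$, and stop on
reaching a node that lies in $U$ or has already been recorded. Until then, record each node $v$
and its slot on the walk, and let $h(v)$ be one less than the time of the visit. Also note the
stopping node. If the $i$th walk records $r_i$ nodes, then $0\le r_i\le s-\ell$, and their values
of $h$ are $s-1,\ldots,s-r_i$. The whole record determines the $k$-tuple.

Let $V$ be the set of recorded nodes. For given $r_1,\ldots,r_k$ there are at most
$(nK)^{|V|}(|U|+ks)^k$ possible records. Each prescribes the source of exactly one slot of every
$v\in V$, and these prescriptions hold with probability $n^{-|V|}$. Pin those slots.

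If the record arises as above, then $z^U_v(h(v)+1)=*$ for each $v\in V$. Form $\zeta_v$ with
respect to the larger set $U\cup V$. By Claim~\ref{clm:mask}(c), it is obtained from the input of
$v$ in $z^U(h(v))$ by turning coordinates into stars. So $v$ is open with respect to $U\cup V$.
Apply Claim~\ref{clm:open}(b) to each possible record and sum:
\[
\EX\big[|N_s(U,\ell)|^k\big]\le
2\Big[(|U|+ks)\sum_{r=0}^{s-\ell}\ \prod_{s-r\le h<s}a^\tau_h\Big]^k .
\]
As $k$ is arbitrary, the claim follows.
\end{pf}

\section{Deriving the recurrences}

\subsection{Redrawing one rule}

Write $X_v(h)=(x_v(h),x'_v(h))$. For any rule $\omega$ and $h\ge1$, let $X_\omega(h)$ be the pair
that $\omega$ computes from $x(h-1)$ and $x'(h-1)$. We think of $\omega$ as an observer that
reads the network and is not read by it. Note that $X_v(h)=X_{\omega_v}(h)$. Let $\EX_\omega$
denote the average over a fresh random rule, with the network held fixed.

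Let $J$ be a set of positive times, and let $\phi$ be a $[-1,1]$-valued function of the pairs at
those times. The error of the annealed approximation for $\phi$ is
\[
Q=\frac1n\sum_v\phi(X_v)-\EX_\omega[\phi(X_\omega)].
\]
Given $\ell\ge0$, let $N^v$ be the union of the sets $N_h(\{o,v\},\ell)$ over
$h\in J\cup(J-1)$. It is independent of $\omega_v$. The moment computation in part (a) below is
in the style of~\cite{Chatterjee07}.

\begin{claim}\label{clm:step}
Suppose $|N^v|\prec A$ uniformly in $v$, where $A\ge1$.
(a) If $\ell=0$, then $|Q|\prec\sqrt{A/n}$.
(b) For any $\ell$, $\EX[Q^2]\le n^{o(1)}\big(A/n+\sqrt{(16K)^\ell/n}\,\big)$.
\end{claim}

\begin{pf}
Call $(X_\omega(h))_{1\le h<\ell}$ the \emph{type} of $\omega$, and let $\xi_v$ be the type of
$\omega_v$. There are at most $4^\ell$ types. Given the network, let $\nu$ be the law of the type
of a fresh rule, and let $\hat\nu$ be the empirical distribution of the $\xi_v$. Let
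$\Gamma(\xi)=\EX_\omega[\phi(X_\omega)\mid\omega\text{ has type }\xi]$, with $\Gamma(\xi)=0$ if
$\nu(\xi)=0$. Putting $Y_v=\phi(X_v)-\Gamma(\xi_v)$, we have
\begin{equation}\label{eq:split}
Q=\frac1n\sum_vY_v+\sum_\xi(\hat\nu(\xi)-\nu(\xi))\,\Gamma(\xi),\qquad |Q|,\,|Y_v|\le2 .
\end{equation}

Let $\cG_v$ be generated by $x(0)$, the rules of all nodes other than $v$, and $\xi_v$. It
determines both runs at all times before $\ell$. Hence it determines the set $\Omega$ of rules
that have type $\xi_v$ as observers. By induction on time, installing a rule at $v$ reproduces
the history $\xi_v$ if and only if the rule lies in $\Omega$. So, given $\cG_v$, the rule
$\omega_v$ is distributed as a fresh rule conditioned to lie in $\Omega$.

Install two rules from $\Omega$ at $v$, and compare the two versions of $x$ (or of $x'$). They
agree before time $\ell$. A disagreement outside $\{o,v\}$ requires a disagreement at a source
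one step earlier. So every disagreement can be traced back to $\{o,v\}$, which is reached at a
time at least $\ell$. All disagreements are stars of $z^{\{o,v\}}$, by Claim~\ref{clm:mask}(b).
Thus, at the times in $J\cup(J-1)$, the two versions agree outside $N^v$. The two terms of $Q$
then change by at most $2|N^v|/n$ and $2K|N^v|/n$. With $Q_v=\EX[Q\mid\cG_v]$, this gives
\begin{equation}\label{eq:osc}
|Q-Q_v|\le2(K+1)|N^v|/n .
\end{equation}

Next, let $\omega,\omega'$ be independent rules conditioned to lie in $\Omega$. Then
$\EX[\phi(X_v)\mid\cG_v]$ is the mean of $\phi(X_{\omega'})$ when $\omega'$ is installed at $v$.
Likewise, $\EX[\Gamma(\xi_v)\mid\cG_v]$ is the mean of $\phi(X_{\omega'})$ when $\omega$ is
installed at $v$. The two values of $\phi$ agree unless $\omega'$ has a source in $N^v$. Hence
\begin{equation}\label{eq:mean}
\big|\EX[Y_v\mid\cG_v]\big|\le2\Pr[\,v\text{ has a source in }N^v\mid\cG_v\,].
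\end{equation}
The right side has expectation at most $2K\,\EX|N^v|/n$. If $\ell=0$, it is itself at most
$2K|N^v|/n$. We will insert these bounds into the identity
\begin{equation}\label{eq:ibp}
\EX[Y_vQ^{2k-1}]=\EX\big[Y_v(Q^{2k-1}-Q_v^{2k-1})\big]
+\EX\big[Q_v^{2k-1}\,\EX[Y_v\mid\cG_v]\big].
\end{equation}

(a) There is only one type, so $Q=\sum_vY_v/n$. Fix $\gamma>0$ and put $\eta=n^\gamma A/n$. We
show that $\EX[Q^{2k}]=O(\eta^k)$ for every $k$, which is trivial if $\eta>1$. Outside a
negligible event, the right sides of \eqref{eq:osc} and \eqref{eq:mean} are at most $\eta$.
Averaging \eqref{eq:ibp} over $v$ gives
\[
\EX[Q^{2k}]\le4k\eta\,\EX\big[(|Q|+\eta)^{2k-2}\big]+n^{-k}.
\]
So $u=\EX[Q^{2k}]^{1/(2k)}$ satisfies $u^{2k}\le4k\eta(u+\eta)^{2k-2}+\eta^k$. For $\eta\le1$ this
forces $u=O(\sqrt\eta)$.

(b) By \eqref{eq:split}--\eqref{eq:ibp} with $k=1$,
\[
\EX[Q^2]\le O\big(\max_v\EX|N^v|/n\big)+2\sum_\xi\EX|\hat\nu(\xi)-\nu(\xi)| .
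\]
Each $\hat\nu(\xi)-\nu(\xi)$ is itself of the form $Q$, with $J=\{1,\ldots,\ell-1\}$ and $\phi$
the indicator of $\xi$. Claim~\ref{clm:count} with $\tau=0$ gives $|N_h(\{o,v\})|\prec K^\ell$ for
$h<\ell$. So (a) yields $|\hat\nu(\xi)-\nu(\xi)|\prec\sqrt{K^\ell/n}$. Now sum over the types.
\end{pf}

\subsection{The imbalance recurrence}

Let $A_s=\max_{0\le j\le s}\prod_{j\le h<s}a_h$, and define $A_s^\tau$ in the same way from
$a_h^\tau$.

\begin{prop}\label{prop:boot}
Let $T\le C\ln n$ satisfy $R_T\le n^{1-\epsilon}$. Then $T$ is good, and for $s\le T$,
\begin{equation}\label{eq:boot}
|N_s(U)|\prec A_s,\qquad\theta_s(U)\prec\sqrt{R_s/n}.
\end{equation}
\end{prop}

\begin{pf}
Suppose $\tau\le T$ is good. Put $\Delta_s=|m_s-\delta_s|$, $e_0=\Delta_0$ and
$e_s=|m_s-g(m_{s-1})|$. For every $s$,
\begin{equation}\label{eq:es}
|N_s(U)|\prec A^\tau_s,\qquad e_s\prec\sqrt{A^\tau_s/n}.
\end{equation}
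The first bound is Claim~\ref{clm:count}. The second is Hoeffding's inequality when $s=0$. For
$s\ge1$ it is Claim~\ref{clm:step}(a) with $\phi(X_v)=x_v(s)$, because then
$Q=m_s-g(m_{s-1})+O(1/n)$, and $A^\tau_{s-1}\le A^\tau_s/\kappa$.

\emph{Sharp bounds up to $\tau$.} Since $\tau$ is good, $\Delta_s\prec n^{-\gamma}$ for $s<\tau$.
By Taylor's theorem, outside a negligible event,
$\Delta_{s+1}\le(1+n^{-\gamma/2})\,b_s\Delta_s+e_{s+1}$ for all $s<\tau$. Also $A^\tau_s=A_s$ for
$s\le\tau$. So for $s\le\tau$,
\[
\Delta_s\prec\sum_{j\le s}\sqrt{A_j/n}\prod_{j\le h<s}b_h\le(s+1)\sqrt{R_s/n}.
\]
With \eqref{eq:theta} and $A_s\le R_s\le n$, this proves \eqref{eq:boot} for $s\le\tau$.

\emph{Crude bounds beyond $\tau$.} Let $r=\lfloor\epsilon\ln n/(4\ln(K+1))\rfloor$, so that
$K^r\le n^{\epsilon/4}$. For $\tau\le s\le\tau+r$ we have
$A^\tau_s\le K^{s-\tau}n^{1-\epsilon}$. We also have $\Delta_\tau\prec n^{-\epsilon/2}$ and
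$\Delta_{s+1}\le K\Delta_s+e_{s+1}$. By \eqref{eq:es}, for these $s$,
\[
|N_s(U)|\prec n^{1-3\epsilon/4},\qquad
\Delta_s\prec K^{s-\tau}n^{-\epsilon/2}\le n^{-\epsilon/4}.
\]
So $\tau+r$ is good, with $\gamma=\epsilon/4$.

Start at $\tau=0$ and repeatedly replace $\tau$ by $\min\{\tau+r,T\}$. The number of rounds
needed to reach $T$ is bounded independently of $n$. Hence $T$ is good, and the sharp bounds
apply with $\tau=T$.
\end{pf}

\subsection{The spreading of perturbations}

We prove Theorem~\ref{thm:linear} together with a bound on the higher moments of the damage.

\begin{prop}\label{prop:mom}
Under the hypotheses of Theorem~\ref{thm:linear}, for each fixed $k\ge1$,
\[
\big|\EX[D_t^k]-\EX[Z_t^k]\big|\le n^{o(1)}\sqrt{R_t/n}\,\prod_{h<t}\max\{1,a_h\}^k .
\]
\end{prop}

\begin{pf}[Proof of Proposition~\ref{prop:mom} and Theorem~\ref{thm:linear}]
All walks in this proof start at $o$ at time $0$ and end at time $t$. A walk is \emph{damaged} if
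it is present and each of its nodes is damaged when visited. Every node damaged at time $t$ is
the endpoint of a damaged walk.

Call a $k$-tuple of walks a \emph{tree} if no node is visited at two different times, and any two
walks that meet coincide (slots included) up to the meeting. Given a tree, let $U$ be its set of
nodes and $V=U\setminus\{o\}$. Its presence pins one slot of each $v\in V$. Let $h(v)$ be one less
than the time at which $v$ is visited. Call the tree open (or clear) if it is present and all
nodes of $V$ are open (or clear).

By Claim~\ref{clm:mask}(b), the inputs of $v$ in both $x(h(v))$ and $x'(h(v))$ are obtained by
filling in the stars of $\zeta_v$. So a tree of damaged walks is open. In a clear tree, induction
on time shows that each $v\in V$ is damaged when visited, and that only its pinned slot has a
damaged source at time $h(v)$. Each walk of a clear tree is therefore the only damaged walk to
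its endpoint, and distinct clear trees have distinct tuples of endpoints. It follows that
\begin{equation}\label{eq:sandwich}
\#\{\text{clear trees}\}\le D_t^k\le\#\{\text{open trees}\}+B,
\end{equation}
where $B$ counts the tuples of endpoints of those $k$-tuples of damaged walks that are not trees.

\emph{Trees.} The \emph{shape} of a tree is the sequence of successively finer partitions
$\Pi_1,\ldots,\Pi_t$ of $[k]$ that records which walks coincide at each time. There are at most
$(t+1)^{k^2}$ shapes. A shape has $|V|=\sum_h|\Pi_h|\le kt$ and is realized by
$(n-1)\cdots(n-|V|)\,K^{|V|}$ trees, each present with probability $n^{-|V|}$. By
Claim~\ref{clm:open}(a) and \eqref{eq:boot}, the expected number of open trees of this shape is
\begin{equation}\label{eq:shape}
\prod_{h<t}\I(\delta_h)^{|\Pi_{h+1}|}
+O\Big(n^{o(1)}\sqrt{R_t/n}\,\prod_{h<t}a_h^{|\Pi_{h+1}|}\Big).
\end{equation}
The same holds for clear trees. The main terms sum to $\EX[Z_t^k]$. To see this, classify the
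$k$-tuples of individuals in generation $t$ by the shape of their ancestry, and recall that the
$j$th factorial moment of a Poisson variable is the $j$th power of its mean.

\emph{Other tuples.} Take $k$ damaged walks that do not form a tree. Record their steps in order
of time, breaking ties by index, until the next step would destroy the tree property. That step
goes from a recorded node to a recorded node $u$ (we count $o$ as recorded). It uses a slot of
$u$ that has not been recorded. Indeed, the recorded slot of $u$ has the parent of $u$ as its
source, and the parent has been visited at only one time. A step through that slot would just
repeat an earlier step, and would preserve the tree property. Record this extra slot and its
source. Then follow each walk backward from its endpoint until it meets a recorded node, exactly
as in Claim~\ref{clm:count}.

The full record determines the endpoints. Let $V$ be the set of recorded nodes other than $o$,
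with $h(v)$ as before. Apart from the name and one slot of each node of $V$, the record is
specified by $O(k^2)$ integers of size $O(\ln n)$. It prescribes the sources of $|V|+1$ distinct
slots, which has probability at most $2n^{-|V|-1}$. Each $v\in V\setminus\{u\}$ has one pinned
slot and is damaged at time $h(v)+1$, so it is open with respect to $V\cup\{o\}$. Apply
Claim~\ref{clm:open}(b) with $\tau=t$, which is good by Proposition~\ref{prop:boot}. Leaving out
$u$ costs a factor of at most $K/\kappa$. Summing over records gives
\[
\EX[B]\le\frac{(\ln n)^{O(1)}}n\,\max_{\text{records}}\ \prod_{v\in V}a_{h(v)} .
\]
Each walk contributes new nodes during at most two disjoint intervals of time, one in the forward
stage and one in the backward stage. So the product is at most $\prod_{h<t}\max\{1,a_h\}^k$.
With \eqref{eq:sandwich} and \eqref{eq:shape}, this proves the proposition.

When $k=1$, the product is also at most $M_t^2$. There is then a single shape, and its main term
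is $\Lambda_t$. This proves Theorem~\ref{thm:linear}.
\end{pf}

\begin{pf}[Proof of Corollary~\ref{cor:window}]
Since $\I_*>0$, some nonconstant function has positive probability. So $g$ maps $(-1,1)$ into
itself, and $\I>0$ on that interval. We may therefore choose $\kappa\le\inf_h\I(\delta_h)$, which
makes $\prod_{h<t}a_h=\Lambda_t$. As $a_h$ and $b_h$ converge, for $t\le C\ln n$ we have
\[
\Lambda_t=n^{o(1)}e^{\lambda t},\qquad M_t\le n^{o(1)}e^{t\max\{0,\lambda\}},\qquad
R_t\le n^{o(1)}e^{t\max\{0,\lambda,2\mu\}} .
\]
In the stated range, both $R_t/n$ and $M_t^2/(n\Lambda_t)$ are thus at most
$n^{-\epsilon+o(1)}$. Apply Theorem~\ref{thm:linear} with $\epsilon/2$ in place of $\epsilon$.
\end{pf}

\section{The saturation of perturbations}

From now on we assume the hypotheses of Theorem~\ref{thm:sat}, and choose $\kappa$ as in the last
proof. If $\delta^*$ were $\pm1$, every function in $\cF$ would map
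$(\delta^*,\ldots,\delta^*)$ to $\delta^*$, which would give $g'(\delta^*)=\I_*$. So
$|\delta^*|<1$. Since $|g'(\delta^*)|<1$, the convergence $\delta_t\to\delta^*$ is geometric.
Hence $\Lambda_te^{-\lambda t}$ has a finite positive limit, and $A_t$, $R_t$ and
$\prod_{h<t}\max\{1,a_h\}$ are all $O(\Lambda_t)$.

\subsection{Fourier analysis of the Derrida map}

For a distribution $p$ on $\{-1,+1\}^2$, let $\Psi(p)$ be the law of $(f(y),f(y'))$, where
$f\sim\cF$ and the pairs $(y_i,y'_i)$ are independent samples from $p$. Coupling the $K$ samples
shows that $\|\Psi(p)-\Psi(\tilde p)\|\le K\|p-\tilde p\|$. A distribution on pairs is an affine
function of its two means and its probability of disagreement. For $0\le d\le\bar d$, let $q(d)$
be the distribution with both means $\delta^*$ and probability of disagreement $d$.

\begin{claim}\label{clm:psi}
(a) $\Psi(q(d))=q(\psi(d))$. The map $\psi$ is increasing and strictly concave, sends
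$[0,\bar d]$ into itself, has $\psi'(0)=\I_*$, and has a unique positive fixed point $d^*$.

(b) $\Phi$ exists, and is concave and nondecreasing. It satisfies $\Phi(y)<y$ for $y>0$,
$\Phi(y)=y-O(y^2)$ as $y\to0$, $\Phi(\infty)=d^*$, and
\begin{equation}\label{eq:scale}
|\Phi(uy)-\Phi(y)|\le|u-1|\,\Phi(y)\qquad(u,y\ge0).
\end{equation}

(c) As $d\to0$, $\psi^j(d)=(1+O(d))\,\Phi(\I_*^{\,j}d)$ uniformly in $j\ge0$.
\end{claim}

\begin{pf}
(a) Under $q(d)$ the two bits have correlation coefficient $1-d/\bar d$. Expanding $f$ in the
biased basis gives $\EX[f(y)f(y')]=\sum_rw_r(1-d/\bar d)^r$, and $\sum_rw_r=1$ by Parseval. So
the outputs disagree with probability $\psi(d)$, and both have mean $g(\delta^*)=\delta^*$.

The formula for $\psi$ shows that it is increasing and concave. By Jensen's inequality
$w_0\ge\delta^{*2}$, so $\psi(\bar d)=(1-w_0)/2\le\bar d$. To first order in $d$, the inputs
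disagree in at most one coordinate, so $\psi'(0)=\I_*>1$. The polynomial $\psi$ is thus not
linear, hence is strictly concave, and it has exactly one fixed point in $(0,\bar d]$.

(b) As $\psi(d)\le\I_*d$, the sequence $\psi^j(y/\I_*^{\,j})$ is nonincreasing once it is
defined. Its limit $\Phi$ is concave, nondecreasing, at most $y$, and satisfies
$\Phi(\I_*y)=\psi(\Phi(y))$. Choose $C_0$ with $\psi(d)\ge\I_*d(1-C_0d)$. For $C_0y\le1$,
\[
\psi^j(y/\I_*^{\,j})\ge y\prod_{i=1}^j\big(1-C_0y\,\I_*^{-i}\big)
\ge y\Big(1-\frac{C_0y}{\I_*-1}\Big).
\]
So $\Phi(y)=y-O(y^2)$, and $\Phi$ is positive on $(0,\infty)$. The functional equation now shows
that $\Phi(y)<y$ and that $\Phi(\infty)$ is a positive fixed point of $\psi$. By concavity and
monotonicity, $\Phi(uy)$ lies between $\Phi(y)$ and $u\Phi(y)$, which gives \eqref{eq:scale}.

(c) For small $d$ we can write $d=\Phi(y)$ with $y=d(1+O(d))$. Then
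$\psi^j(d)=\Phi(\I_*^{\,j}y)$, and \eqref{eq:scale} applies.
\end{pf}

\subsection{The branching limit}

\begin{claim}\label{clm:W}
Fix $c\in(0,1)$, and let $t_0=\lfloor(1-c)(\ln n)/\lambda\rfloor$ and
$W_n=D_{t_0}/\Lambda_{t_0}$. Then $W_n\to W$ in distribution and in all moments, and $\EX[W]=1$.
Also $\Pr[W_n>0]\to\Pr[W>0]$, which is the survival probability of $Z$.
\end{claim}

\begin{pf}
For $0\le u\le\Lambda_{h+1}$, the Poisson generating function gives
\[
\EX\big[e^{uZ_{h+1}/\Lambda_{h+1}}\mid Z_h\big]
\le\exp\big[(u+u^2/\Lambda_{h+1})\,Z_h/\Lambda_h\big].
\]
Let $u_0=(4\sum_h1/\Lambda_h)^{-1}$. Iterate this bound backward from $u=u_0$ at time $t$. The
coefficient never exceeds $2u_0$, so $\EX[e^{u_0Z_t/\Lambda_t}]\le e^{2u_0}$ for all $t$. Thus
the moments of $Z_t/\Lambda_t$ converge to those of $W$, and the laws of $W$ and of each $Z_s$
are determined by their moments. Proposition~\ref{prop:mom} now gives the convergence of $W_n$.
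It also gives $D_s\to Z_s$ in distribution for each fixed $s$.

Consider the descendants of one individual of generation $s$. Their martingale limit has mean $1$
and variance $\sum_{h>s}\Lambda_s/\Lambda_h=O(1)$. It is therefore positive with probability
bounded away from $0$, uniformly in $s$. By L\'evy's zero--one law, $W>0$ almost surely when $Z$
survives. Since $D_s=0$ implies $D_t=0$ for all $t\ge s$,
\[
\limsup_n\Pr[W_n>0]\le\inf_s\Pr[Z_s>0]=\Pr[W>0].
\]
The matching lower bound follows from convergence in distribution.
\end{pf}

\subsection{Crossing the saturation time}

\begin{pf}[Proof of Theorem~\ref{thm:sat}]
Choose $\varrho$ with $|g'(\delta^*)|<\varrho<1$, and set
\[
\alpha=\frac{\lambda}{2\ln(16K)},\qquad
\beta=\min\Big\{\frac\alpha5,\ \frac{\ln(1/\varrho)}{4\lambda}\Big\},\qquad
c=\frac{\beta\lambda}{4\ln K}.
\]
As $0<\lambda\le\ln K$, we have $\alpha<1/2$ and $c\le\beta/4\le\alpha/20$. With
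$t^*=(\ln n)/\lambda$, put
\[
\ell=\lfloor\alpha t^*\rfloor,\qquad t_0=\lfloor(1-c)t^*\rfloor,\qquad
t_1=\lfloor(1+c)t^*\rfloor .
\]
These choices give $(16K)^\ell\le\sqrt n$, $K^{t_1-t_0}=O(n^{\beta/2})$, and
$\varrho^{\,t_0-\ell}\le\varrho^{\,t^*/4}\le n^{-\beta}$. Let $W_n$ be as in Claim~\ref{clm:W},
and write $y_t=\Lambda_t/n$.

\emph{The annealed recurrence holds up to $t_1$.} Since $R_{t_0}=O(n^{1-c})$, the time $t_0$ is
good by Proposition~\ref{prop:boot}. Apply Claim~\ref{clm:count} with $\tau=t_0$. For all
$s\le t_1$,
\[
|N_s(U,\ell)|\prec e^{\lambda(t_0-\ell)}K^{t_1-t_0}=O(n^{1-\alpha+\beta/2})=O(n^{1-\alpha/2}).
\]
This is where the delay $\ell$ is used: it saves a factor $n^\alpha$, which outweighs the crude
bound $K$ on the steps after $t_0$.

Let $p_s$ be the empirical distribution of the pairs $X_v(s)$. Apply Claim~\ref{clm:step}(b) with
$J=\{s+1\}$ and $\phi$ the indicator of one of the four pairs. It gives
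$\EX\|p_{s+1}-\Psi(p_s)\|^2\le n^{-\alpha/2+o(1)}$ for $s<t_1$. Let $\cE$ be the event that
\begin{equation}\label{eq:event}
\max_{s<t_1}\|p_{s+1}-\Psi(p_s)\|\le n^{-\beta},\qquad
\max_{s\le t_0}D_s\le n^{1-c/2},\qquad|m_\ell-\delta_\ell|\le n^{-c/3}.
\end{equation}
By Markov's inequality, the first condition fails with probability at most
$n^{-\alpha/10+o(1)}$. The other two fail with negligible probability by \eqref{eq:boot}, since
damaged nodes are stars of $z^{\{o\}}$. Hence $\Pr[\cE]\ge1-n^{-2c+o(1)}$.

\emph{The damage on $\cE$.} Both means of $p_\ell$ are $\delta^*+o(1)$. By \eqref{eq:event}, each
mean evolves under $g$ with an error of at most $2n^{-\beta}$ per step. Near $\delta^*$, the map
$g$ contracts by a factor $\varrho$. So both means of $p_{t_0}$ are $\delta^*+O(n^{-\beta})$. With
$d_0=D_{t_0}/n\le n^{-c/2}$, this gives $\|p_{t_0}-q(d_0)\|=O(n^{-\beta})$.

Now use \eqref{eq:event}, the Lipschitz bound on $\Psi$, and Claim~\ref{clm:psi}(a). For
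$t_0\le t\le t_1$,
\[
\big\|p_t-q(\psi^{t-t_0}(d_0))\big\|=O\big(t_1K^{t_1-t_0}n^{-\beta}\big)=O(n^{-2c}\ln n).
\]
Also $\I_*^{\,t-t_0}d_0=(1+o(1))W_ny_t$. By Claim~\ref{clm:psi}(c) and \eqref{eq:scale},
\begin{equation}\label{eq:path}
D_t/n=(1+o(1))\,\Phi(W_ny_t)+O(n^{-2c}\ln n)\qquad(t_0\le t\le t_1),
\end{equation}
uniformly on $\cE$. For $t\le t_0$, both $D_t/n$ and $\Phi(W_ny_t)$ are $O(n^{-c/2})$ on $\cE$.
This proves the second assertion of the theorem.

\emph{The expectation.} For $t\le t_0$, Corollary~\ref{cor:window} gives $H_t=(1+o(1))ny_t$. Here
$y_t=O(n^{-c})$, and $\EX[\Phi(Wy)]/y\to1$ as $y\to0$ by dominated convergence. So the first
assertion holds in this range.

For $t_0\le t\le t_1$ we have $n^{-c}=O(y_t)$. By \eqref{eq:path} and the bound on $\Pr[\cE]$,
\[
H_t/n=(1+o(1))\,\EX[\Phi(W_ny_t)]+o(\min\{1,y_t\}).
\]
By concavity and monotonicity, $\EX[\Phi(Wy)]\ge\min\{1,y\}\,\EX[\Phi(W)]$, and
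$\EX[\Phi(W)]>0$. It therefore suffices to find a coupling of $W_n$ and $W$ under which
$\EX[S_n]\to0$, where
\[
S_n=\sup_{y>0}\frac{|\Phi(W_ny)-\Phi(Wy)|}{\min\{1,y\}} .
\]
By Skorokhod's theorem, we may couple them so that $W_n\to W$ almost surely. We have
$\Phi(wy)\le(1+w)\min\{1,y\}$, so $S_n\le2+W_n+W$. By Claim~\ref{clm:W}, the $S_n$ are thus
uniformly integrable. On the event $W>0$, \eqref{eq:scale} gives
$S_n\le|W_n/W-1|(1+W)\to0$. On the event $W=0$, we have $S_n=0$ unless $W_n>0$, and
\[
\Pr[W_n>0,\,W=0]=\Pr[W_n>0]-\Pr[W_n>0,\,W>0]\to0
\]
by Claim~\ref{clm:W}. So $S_n\to0$ in probability, and hence in mean.
\end{pf}

\end{document}
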